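\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm, a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A solution of Kuttner's problem and Golubov's radial basis functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} For the cosine integrals
$$F(x)=\int_0^1(1-t^\mu)^\lambda\cos xt\,dt\qquad(0<\mu<2),$$
Kuttner's problem asks for the least exponent $\lambda=k(\mu)$ that makes $F$ nonnegative. We prove that nonnegativity is decided at the first critical point of $F$, so that $k(\mu)$ is the unique root of one transcendental equation. We deduce that $k$ is real analytic and find its asymptotics as $\mu\to2$. In dimensions $n\ge3$, we show that for $0<\mu\le1$ the function $(1-\|\bx\|^\mu)_+^\lambda$ is positive definite exactly when $\lambda\ge\mu+(n-1)/2$.

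\section{Introduction}

This paper is concerned with the sign of
\begin{equation}\label{F}
F(x)=F_{\mu,\lambda}(x)=\int_0^1(1-t^\mu)^\lambda\cos xt\,dt\qquad(x>0),
\end{equation}
where $\mu>0$ and $\lambda>0$. Up to a positive factor, \eqref{F} is the case $\alpha=1/2$, $\beta=-1/2$ of the Bessel integrals $\int_0^x(x^\mu-t^\mu)^\lambda t^\alpha J_\beta(t)\,dt$ studied by Misiewicz and Richards \cite{MR} and by Cho, Chung and Yun \cite{CCY}. Its nonnegativity means that $(1-|t|^\mu)_+^\lambda$ is positive definite, which never happens for $\mu\ge2$. The basic result dates from 1944.

\begin{itemize}
\item[] {\bf Theorem A.} (Kuttner \cite{K}; see also \cite{Gn1}) {\it There is a continuous, strictly increasing function $k:(0,2)\to(0,\infty)$ such that $F_{\mu,\lambda}\ge0$ if and only if $\lambda\ge k(\mu)$. Moreover, $k(1)=1$, $k(\mu)>\mu$ for $\mu\neq1$, and $k(\mu)\to\infty$ as $\mu\to2$.}
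\end{itemize}

Kuttner's problem is to determine $k$, and it is recorded as open in \cite{CCY}. Estimates are due to Golubov \cite{Go}, Zastavnyi \cite{Z} and Gneiting \cite{Gn1,Gn2}. Gneiting, Konis and Richards gave numerical bounds together with the following.

\begin{itemize}
\item[] {\bf Theorem B.} (Gneiting, Konis and Richards \cite{GKR}) {\it The inequality $k(\mu)\le1/(2-\mu)$ holds for $\mu=(4n+1)/(2n+1)$, $n=1,2,\dots$.}
\end{itemize}

A model for an answer is the Askey--Szeg\H{o} problem on the sign of $\int_0^xt^\alpha J_\beta(t)\,dt$. Makai \cite{Ma} and Askey and Steinig \cite{AS} solved it by showing that only the first local minimum matters, which reduces the critical exponent to a transcendental equation. Their methods depend on Bessel's differential equation, and no such equation is available for \eqref{F} in general.

Our aim is to solve Kuttner's problem in the same sense. We prove in Theorem \ref{main} that, for every $0<\mu<2$,
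\begin{center}
{\it $F\ge0$ on $(0,\infty)$ if and only if $F$ is not negative at its first critical point,}
\end{center}
and that $k(\mu)$ is the only exponent for which $F$ vanishes there. Theorem \ref{props} then shows that $k$ is real analytic and grows only logarithmically in $1/(2-\mu)$.

Two methods are used. For $\lambda\ge5/3$ we derive integro-differential equations for $F$ with positive kernels. Smaller exponents include the point $\mu=\lambda=1$, where all minima of $F$ vanish at once, and there we use the argument principle. The last section treats the same question in $\R^n$.

\section{Integro-differential equations}

Unless stated otherwise, $0<\mu<2$ and $\lambda>0$. We abbreviate
$$a=\lambda+1,\quad\nu=\lambda+\tfrac12,\quad\epsilon=\mu-1,\quad\delta=\lambda-1,\quad\eta=\lambda-\mu,\quad\sigma=\epsilon\delta,\quad\zeta=\lambda(2-\mu),$$
so that
\begin{equation}\label{id}
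1-\zeta=\sigma-\eta,\qquad a=\mu+\sigma+\zeta,\qquad\mu\delta=\epsilon\lambda+\eta.
\end{equation}
Let $\xi=\xi_{\mu,\lambda}$ be the first positive zero of $F'$, with $\xi=\infty$ if there is none. In the latter case $F$ decreases to zero and is therefore positive.

We write $\J_\nu(x)={}_0F_1(\nu+1;-x^2/4)$, and $j_{\nu,i}$ for the $i$th positive zero of $J_\nu$. By a theorem of Elbert \cite{E}, $j_{\nu,i}$ is concave in $\nu\ge0$. Since $j_{\nu,i}>\nu$, it follows that $j_{\nu,i}/\nu$ decreases and $j_{\nu,i}-\nu$ increases. The values $j_{11/2,1}=9.355\ldots$, $j_{1/2,2}=2\pi$ and $j_{9/2,2}=11.704\ldots$ then give
\begin{align}
&j_{\nu+1,1}\ge1.7\left(\lambda+\tfrac32\right)\quad(\lambda\le4),\qquad j_{\nu+1,1}\ge\lambda+5.35\quad(\lambda\ge4),\label{j1}\\
&j_{\nu,2}\ge2\pi+1.35\lambda\ge L(\lambda):=\tfrac\pi2\max(4,\lambda+3)\qquad(\lambda\le4).\label{j2}
\end{align}

We begin with a form of the monotonicity underlying Theorem A.

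\begin{lemma}\label{mix}
Let $(\mu,\lambda)\ne(\mu',\lambda')$, where $0<\mu\le\mu'\le2$ and $\lambda\ge\lambda'>0$. There is a positive measure $\rho$ on $(0,1]$, charging every interval $(0,t_0)$, such that
$$F_{\mu,\lambda}(x)=\int_{(0,1]}F_{\mu',\lambda'}(xt)\,t\,d\rho(t).$$
In particular, if $F_{\mu,\lambda}(x)\le0$, then $F_{\mu',\lambda'}$ is negative somewhere in $(0,x]$.
\end{lemma}

\begin{proof}
We use a standard consequence of Bernstein's theorem (see \cite{SSV}). Suppose $\Omega>0$ satisfies $-\Omega'(w)/\Omega(w)=\int_0^1q^{w-1}D(q)\,dq$ for $w>0$, where $D\ge0$ is continuous and $D\not\equiv0$. Then $\Omega(w)=\int t^w\,d\rho(t)$ with $\rho$ as stated. The measure charges every $(0,t_0)$ because a nondegenerate infinitely divisible law has unbounded support.

Now $F(x)=\sum_j(-1)^jM(2j+1)x^{2j}/(2j)!$, where
\begin{equation}\label{M}
M(w)=\frac{\Gamma(a)\Gamma(w/\mu)}{\mu\,\Gamma(w/\mu+a)},\qquad-\frac{M'(w)}{M(w)}=\int_0^1q^{w-1}\frac{1-q^{a\mu}}{1-q^\mu}\,dq.
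\end{equation}
For $a>1$, the quotient $(1-v^a)/(1-v)$ increases in both $a$ and $v\in(0,1)$. So we may take $\Omega=M_{\mu,\lambda}/M_{\mu',\lambda'}$.
\end{proof}

Since $F_{2,\lambda}$ is a positive multiple of $\J_\nu$, which decreases on $(0,j_{\nu+1,1})$, we obtain
\begin{equation}\label{xi}
\xi\ge j_{\nu+1,1}.
\end{equation}

Next put $v=t^\mu$, $c=2/\mu$, $\theta=t\,d/dt$ and $(\phi\star F)(x)=\int_0^1F(xt)\phi(t)\,dt$. Define
$$m(t)=v^a\,{}_2F_1(1-c,a;1;1-v),\qquad\ell(t)=\theta m-2am,\qquad X(t)=\frac{\mu}{1-v}.$$

\begin{lemma}\label{eqs}
We have
\begin{align}
&\frac{F'}{x}=-m\star F,\qquad F''+\frac{2a}{x}F'+F=\ell\star F,\label{ide}\\
&\theta\ell=(X-\zeta)\ell-2a\zeta m,\qquad\ell(1)=0.\label{ode}
\end{align}
If $\zeta\le1$, then $\ell>0$ on $(0,1)$.
\end{lemma}

\begin{proof}
With $z=w/\mu$, termwise integration and Gauss's summation formula give
$$\int_0^1t^{w-1}m(t)\,dt=\frac{\Gamma(z+a)\Gamma(z+c)}{\mu\,\Gamma(z+1)\Gamma(z+a+c)}=\frac{M(w+2)}{wM(w)}.$$
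Taking $w=2j+1$ and comparing Taylor coefficients proves the first equation in \eqref{ide}. The functions $m$, $\theta m$, $\theta^2m$ are bounded on $(0,1]$. For $\phi=m$ or $\ell$, integration by parts therefore gives
\begin{equation}\label{parts}
\left(x\frac d{dx}+1\right)(\phi\star F)=\phi(1)F-(\theta\phi)\star F.
\end{equation}
As $m(1)=1$, the second equation follows from the first.

The hypergeometric equation for $m$ reads $\theta^2m=(2+\mu\lambda)\theta m+X\ell$, which is the differential equation in \eqref{ode}. Comparing coefficients of $(1-v)^j$ and using Euler's transformation, we find
$$\frac{\mu\,\ell(t)}{a\zeta(1-v)}=v^a\,{}_2F_1(2-c,a+1;3;1-v)=v^c\,{}_2F_1(c+1,1-\lambda;3;1-v).$$
This is positive if $\mu\ge1$ or $\lambda\le1$, and one of these holds when $\zeta\le1$.
\end{proof}

\begin{lemma}\label{sturm}
Suppose $\zeta\le1$, $\xi<\infty$ and $F(\xi)\ge0$. If $F(\xi)=0$, then $F''(\xi)>0$. Moreover, $F(x)>0$ for all $x\in(0,j_{\nu,2})$ other than $\xi$.
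\end{lemma}

\begin{proof}
Clearly $F>0$ on $(0,\xi)$. If $F(\xi)=0$, then $F''(\xi)=(\ell\star F)(\xi)>0$. So in either case $F>0$ just to the right of $\xi$.

Suppose the next zero $x_1$ is smaller than $j_{\nu,2}$. By \eqref{xi} and interlacing, $y=-\J_\nu$ satisfies $y>0$ and $y'\le0$ on $[\xi,x_1]$. For $W=x^{2a}(F'y-Fy')$ we have $W(\xi)\ge0$ and $W'=x^{2a}y\,(\ell\star F)>0$ on this interval. But $W(x_1)\le0$, a contradiction.
\end{proof}

\section{Positivity for large exponents}

In this section we pass from \eqref{ide} to an equation of third order. We then apply a quadratic functional which is classical in the oscillation theory of such equations (see Hanan \cite{H}).

\begin{theorem}\label{large}
Let $\mathcal S$ be the set of parameters $(\mu,\lambda)$ given by
$$\mathcal S=\left\{\lambda\ge\frac53,\ \ \frac{\mu+2}{5-2\mu}\le\lambda\le\frac1{2-\mu}\right\}.$$
\begin{itemize}
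\item[\rm(i)] If $\mu\ne1$ and $\lambda=1/(2-\mu)$, then $F>0$ on $(0,\infty)$.
\item[\rm(ii)] If $(\mu,\lambda)\in\mathcal S$, $\xi<\infty$ and $F(\xi)\ge0$, then $F>0$ on $(\xi,\infty)$.
\end{itemize}
\end{theorem}

\begin{proof}
In both parts $\zeta\le1$ and $\sigma>0$. Let $p,g>0$ be constants to be chosen, and put
$$b=p+\zeta,\qquad r=\frac{2a\zeta}{g},\qquad Y=X-b,\qquad h=gm-Y\ell.$$

\paragraph{Step 1. The sign of $h$.} From $\theta m=\ell+2am$, \eqref{ode} and $\theta X=X(X-\mu)$ we get
\begin{align*}
\theta h&=(2a+rY)h-P(Y)\ell,\\
P(Y)&=(2-r)Y^2+(3b-\mu-\zeta-2a)Y+b(b-\mu)-g.
\end{align*}
The integrating factor $I(t)=t^{rb-2a}\bigl((1-v)/v\bigr)^r$ vanishes at $t=1$, where $h$ is bounded. Hence
$$I(t)h(t)=\int_t^1I(s)P(Y(s))\ell(s)\,\frac{ds}s.$$
Thus $h>0$ on $(0,1)$ provided that $P\not\equiv0$ and $P(Y(s))\ge0$ for $0<s<1$.

\paragraph{Step 2. A quadratic identity.} Apply $x\,d/dx+1+p$ to the second equation in \eqref{ide}. By \eqref{ode} and \eqref{parts},
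$$xF'''+(2a+p+1)F''+\left(x+\frac{2ap+2a\zeta-g}{x}\right)F'+(p+1)F=h\star F.$$
Define
$$d=\tfrac23(\lambda-p),\qquad\tau=\lambda-\tfrac d2=p+d,\qquad C=a+g-2a\zeta+d\left(a+\tfrac12+\tfrac d2\right),$$
and $N=C+\tau^2-1$. The substitution $u=x^{\tau+1}F$ removes the second derivative:
$$u'''+\left(1-\frac N{x^2}\right)u'+\left(\frac{N+\tau C}{x^3}-\frac dx\right)u=x^\tau(h\star F).$$
Consequently $E=uu''-\frac12u'^2+\frac12(1-N/x^2)u^2$ satisfies
\begin{equation}\label{E}
E'=x^\tau u\,(h\star F)+\frac{d\,x^2-\tau C}{x^3}\,u^2,
\end{equation}
and $E\le0$ at every zero of $F$.

\paragraph{Step 3. Proof of (i).} Take $p=\lambda$ and $g=a$. Then $r=2$, $b=a$ and $d=C=0$. By \eqref{id}, $P(Y)=\sigma X>0$. We have $E=O(x^{2\lambda})$ at the origin, and $E'>0$ up to the first zero of $F$. So there is no such zero.

\paragraph{Step 4. Proof of (ii).} Take $p=\mu+\sigma/2$ and $g=a\zeta+\sigma/7$. By \eqref{id}, $b=a-\sigma/2$ and
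$$P(Y)=\sigma\left(\frac{2}{7g}Y^2-\frac Y2+\frac p2-\frac17\right).$$
This is nonnegative on $\R$ if $g\le\frac{16}7p-\frac{32}{49}$. Since $g\le a+\sigma/7\le\mu+1+\frac87\sigma$, it is enough that $\mu\ge9/7$. This holds because $\mu\ge7/5$ on $\mathcal S$. Thus $h>0$.

The condition $\lambda\ge(\mu+2)/(5-2\mu)$ says that $\eta\ge\frac23\sigma$. Hence
$$d=\frac{2\eta-\sigma}3\ge\frac\sigma9,\qquad1-\zeta\le\frac\sigma3\le3d,\qquad d=\frac{\eta-1+\zeta}3\ge\frac{\lambda-3}3.$$
As $C=a(1-\zeta)+\sigma/7+d(a+\frac12+\frac d2)$, it follows that
$$\frac{\tau C}d\le\left(\lambda-\frac d2\right)\left(\frac{a(1-\zeta)}d+\lambda+2.8+\frac d2\right)\le\lambda\left(\frac{a(1-\zeta)}d+\lambda+2.8\right).$$
For $\lambda\le4$, the right side is at most $4\lambda^2+5.8\lambda\le2.89(\lambda+\frac32)^2$. For $\lambda\ge4$, it is at most
$$\lambda^2+2.8\lambda+\frac{3\lambda(\lambda+1)}{\lambda-3}\le\lambda^2+5.8\lambda+48\le(\lambda+5.35)^2.$$
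By \eqref{j1} and \eqref{xi}, we conclude that $\xi^2\ge\tau C/d\ge C$.

Since $F(\xi)\ge0$, $F'(\xi)=0$ and $F''(\xi)\ge0$, we find
$$E(\xi)\ge\frac{u(\xi)^2}{2\xi^2}\,(\xi^2-C)\ge0.$$
By Lemma \ref{sturm}, $F>0$ just to the right of $\xi$. By \eqref{E}, $E$ increases strictly from $\xi$ to the next zero of $F$. Hence that zero does not exist.
\end{proof}

\section{Positivity for small exponents}

We now separate the oscillating part of $F$ from the rest. The principal branch of $f(t)=(1-t^\mu)^\lambda$ is analytic in the upper half-plane and continuous up to the real axis. By Cauchy's theorem,
\begin{gather}
\int_0^1f(t)e^{ixt}\,dt=A_+(x)+e^{ix}B_+(x),\label{cauchy}\\
A_+(x)=i\int_0^\infty f(is)e^{-xs}\,ds,\qquad B_+(x)=-i\int_0^\infty f(1+is)e^{-xs}\,ds.\nonumber
\end{gather}
Rotating the rays extends $A_+$ and $B_+$ continuously to $\Re x\ge0$, $x\ne0$. Put
$$A_-(x)=\overline{A_+(\bar x)},\qquad B_-(x)=\overline{B_+(\bar x)},\qquad A=\tfrac12(A_++A_-).$$
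For $x>0$ we then have
\begin{align}
&F(x)=A(x)+\Re\left(e^{ix}B_+(x)\right),\label{dec}\\
&A(x)=\int_0^\infty\Im\left(1+s^\mu e^{i\omega}\right)^\lambda e^{-xs}\,ds,\qquad\omega=\frac\pi2(2-\mu),\label{A}\\
&B_+(x)=e^{-i\pi a/2}\mu^\lambda\int_0^\infty s^\lambda H(s)^\lambda e^{-xs}\,ds,\qquad H(s)=\int_0^1(1+ist)^\epsilon\,dt.\label{B}
\end{align}
Note that $A>0$ when $\zeta\le1$. By Watson's lemma,
\begin{equation}\label{watson}
A(x)\sim\lambda\Gamma(\mu+1)\sin\frac{\pi\mu}2\;x^{-\mu-1},\qquad B_\pm(x)=O\left(|x|^{-\lambda-1}\right)
\end{equation}
as $x\to\infty$, uniformly in $\Re x\ge0$ and locally uniformly in $\lambda$.

\begin{theorem}\label{small}
Let $\mathcal R$ be the set of parameters $(\mu,\lambda)$ given by
$$\mathcal R=\left\{\mu<\lambda<\frac1{2-\mu},\ \ \mu(\lambda-1)\le1\right\}.$$
If $(\mu,\lambda)\in\mathcal R$, there is a point $x_1\in(0,L(\lambda))$ such that either $F(x_1)<0$ or $F>0$ on $(x_1,\infty)$.
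\end{theorem}

\begin{proof}
On $\mathcal R$, the numbers $\epsilon$ and $\delta$ are nonzero and have the same sign. By \eqref{id},
$$0<\eta<\sigma<1,\qquad|\epsilon|\lambda<1.$$
The main point is that $\Delta=A^2-B_+B_-$ has just one zero in the right half-plane.

\paragraph{Step 1. Behavior at $0$ and $\infty$.} By \eqref{watson}, $\Delta\sim C_1x^{-2\mu-2}$ at infinity, with $C_1>0$. As $x\to0$, both $A_+$ and $-B_+$ are asymptotic to $ie^{-i\pi\zeta/2}\Gamma(\mu\lambda+1)x^{-\mu\lambda-1}$. Since $0<\zeta<1$, this gives $\Delta\sim-C_2x^{-2\mu\lambda-2}$ with $C_2>0$. Both relations are uniform in $\Re x\ge0$.

\paragraph{Step 2. Values on the imaginary axis.} Let $\varpi=e^{-i\pi\epsilon}$ and $v=t^\mu$. For $y>0$, put
$$G=\int_0^1(1-v)^\lambda e^{-yt}dt,\qquad U=\int_1^\infty(v-1)^\lambda e^{-yt}dt,\qquad Q=\int_0^\infty(1+\varpi v)^\lambda e^{-yt}dt,$$
and $V=e^{-i\pi\lambda}U$. At $x=iy$, the rotated rays lie on the real axis. With \eqref{cauchy} and its conjugate, we obtain
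$$A_+=G+V,\qquad e^{ix}B_+=-V,\qquad A_-=-Q,\qquad e^{-ix}B_-=2F(iy)-G+Q.$$
Therefore $4\Delta(iy)=(Q-G+V)^2+8VF(iy)$, that is,
\begin{equation}\label{factor}
4\Delta(iy)=e^{-i\pi\delta}(Z-R)(Z+R),
\end{equation}
where $Z=e^{i\pi\delta/2}(Q-G+V)$ and $R=\sqrt{8UF(iy)}>0$.

\paragraph{Step 3. The curve $Z$.} We have $Z(y)=\int_0^\infty|1-v|^\lambda z(v)e^{-yt}\,dt$, where
$$e^{-i\pi\delta/2}z(v)=\frac{(1+\varpi v)^\lambda}{|1-v|^\lambda}+\begin{cases}-1,&v<1,\\ e^{-i\pi\lambda},&v>1.\end{cases}$$
Differentiation gives
$$z'(v)=\operatorname{sgn}(1-v)\,\lambda e^{i\pi\delta/2}(1+\varpi)\frac{(1+\varpi v)^\delta}{|1-v|^{\lambda+1}}=\operatorname{sgn}(1-v)\,|z'(v)|\,e^{i\phi(v)}.$$
Here $\phi(v)=\pi\eta/2+\delta\arg(1+\varpi v)$ decreases strictly from $\alpha_0:=\pi\eta/2$ to $\alpha_0-\pi\sigma$, and $\phi(1)=\pi(\eta-\sigma)/2<0$. Also
$$z(0)=0,\qquad z(\infty)=2\cos\frac{\pi\zeta}2\;e^{i\alpha_1},\qquad\alpha_1:=-\frac\pi2(1+\epsilon\lambda)\in(-\pi,0),$$
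and $\alpha_0-\alpha_1=\frac\pi2(1+\mu\delta)\le\pi$. We may write
$$z(v)=\int_0^v|z'|e^{i\phi}\quad(v<1),\qquad z(v)=z(\infty)+\int_v^\infty|z'|e^{i\phi}\quad(v>1).$$

Two facts follow. First, $z$, and hence $Z$, takes its values in the half-plane $\Pi=\{\alpha_0-\pi<\arg<\alpha_0\}$, which contains the positive axis. Second, $\Im z$ increases and then decreases on $(0,1)$, and is negative on $(1,\infty)$. So $\Im z$ changes sign once. By Descartes' rule for Laplace integrals \cite[Part V, Problem 80]{PS}, $\Im Z$ has at most one positive zero, counted with multiplicity.

As $y\to\infty$, we have $Z\sim C_3e^{i\alpha_0}y^{-\mu-1}$ and $R=O(y^{-\lambda-1})$. As $y\to0$, we have $Z\sim C_4e^{i\alpha_1}y^{-\mu\lambda-1}$ and $R=O(y^{-(\mu\lambda+1)/2})$. Here $C_3,C_4>0$, so $R/Z\to0$ at both ends.

\paragraph{Step 4. Counting zeros.} Let $y$ decrease from $\infty$ to $0$. The curve $Z+R$ stays in $\Pi$, so its argument changes by $\alpha_1-\alpha_0$. The curve $Z-R$ crosses the real axis once, so its argument changes by $\alpha_1-\alpha_0$ or by $\alpha_1-\alpha_0+2\pi$. If $Z-R$ vanishes at the crossing, that zero is simple and \eqref{factor} is analytic near it. We then indent the contour into the right half-plane, and the same alternative holds.

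By \eqref{factor}, the upper imaginary axis thus contributes at most $\pi-\pi\mu\delta$ to the variation of $\arg\Delta$. By symmetry, so does the lower one. By Step 1, a large and a small semicircle together contribute, in the limit,
$$-\pi(2\mu+2)+\pi(2\mu\lambda+2)=2\pi\mu\delta.$$
The total is at most $2\pi$, so $\Delta$ has at most one zero in $\Re x>0$. By Step 1 again, there is $x_*>0$ such that $A<|B_+|$ on $(0,x_*)$ and $A>|B_+|$ on $(x_*,\infty)$.

\paragraph{Step 5. The point $x_1$.} The argument of $H$ lies strictly between $0$ and $\pi\epsilon/2$. So the integral in \eqref{B} is nonzero, and its argument $\vartheta(x)$ lies strictly between $0$ and $\pi\epsilon\lambda/2$. The phase $x-\pi a/2+\vartheta(x)$ of $e^{ix}B_+$ is less than $\pi$ near $x=0$. It exceeds $\pi$ at $x=\pi(\lambda+3)/2$ if $\mu>1$, and at $x=2\pi$ if $\mu<1$.

Hence the phase equals $\pi$ at some $x_1<L(\lambda)$, where $F(x_1)=A(x_1)-|B_+(x_1)|$. If this is nonnegative, then $x_1\ge x_*$, and $F\ge A-|B_+|>0$ on $(x_1,\infty)$.
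\end{proof}

\section{Solution of Kuttner's problem}

To join the two regions, we need to know that the graph of $k$ lies in $\mathcal S$ once $k\ge5/3$. This follows from the next lemma, which is proved in the appendix.

\begin{lemma}\label{lower}
If $5/3\le\lambda<4$ and $\lambda=(\mu+2)/(5-2\mu)$, then $F$ is negative at some point of $(0,L(\lambda)]$.
\end{lemma}

We can now state the main result.

\begin{theorem}\label{main}
Let $0<\mu<2$ and $\lambda>0$, and let $\xi$ be the first positive critical point of $F=F_{\mu,\lambda}$.
\begin{itemize}
\item[\rm(i)] If $\lambda<k(\mu)$, then $\xi<\infty$ and $F(\xi)<0$.
\item[\rm(ii)] If $\lambda=k(\mu)$, then $\xi<\infty$, $F(\xi)=0$ and $F''(\xi)>0$. Unless $\mu=1$, $F$ has no other positive zero.
\item[\rm(iii)] If $\lambda>k(\mu)$, then $F>0$ on $(0,\infty)$.
\end{itemize}
Consequently, $k(\mu)$ is the unique solution $\lambda>0$ of the equation
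\begin{equation}\label{eqn}
\int_0^1(1-t^\mu)^\lambda\cos(\xi_{\mu,\lambda}t)\,dt=0,
\end{equation}
where $\xi_{\mu,\lambda}$ is the first positive zero of $\int_0^1t(1-t^\mu)^\lambda\sin xt\,dt$.
\end{theorem}

\begin{remark}
The exception in (ii) is genuine, since $F_{1,1}(x)=(1-\cos x)/x^2$. Equation \eqref{eqn} plays the role of the equation $\int_0^{j_{\beta,2}}t^\alpha J_\beta(t)\,dt=0$ in the Askey--Szeg\H{o} problem. As there, no closed form for the root is claimed.
\end{remark}

\begin{proof}
Part (iii) follows from Lemma \ref{mix}. By \eqref{dec} and \eqref{watson}, the set of $\lambda>\mu$ for which $F>0$ on $[0,\infty)$ is open. So Theorem \ref{large}(i) gives
\begin{equation}\label{upper}
k(\mu)<\frac1{2-\mu}\qquad(\mu\ne1),
\end{equation}
and $F_{\mu,k(\mu)}$ has a positive zero. In particular, $\zeta\le1$ in parts (i) and (ii).

Lemma \ref{lower} gives $k(19/13)>5/3$. Thus $k(\mu)\le5/3$ implies $\mu<3/2$, and by \eqref{upper},
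\begin{equation}\label{inR}
(\mu,\lambda)\in\mathcal R\quad\text{whenever}\quad\mu<\lambda\le k(\mu)\le\tfrac53.
\end{equation}
If $5/3\le\lambda<(\mu+2)/(5-2\mu)$, then $\lambda<4$ and $\mu$ exceeds the value attached to $\lambda$ in Lemma \ref{lower}. By Lemma \ref{mix},
\begin{equation}\label{neg}
F\text{ is negative somewhere in }(0,L(\lambda)]\quad\text{whenever}\quad\tfrac53\le\lambda<\frac{\mu+2}{5-2\mu}.
\end{equation}

(i) Since $F$ takes negative values, $\xi<\infty$. Suppose that $F(\xi)\ge0$. Then $(\mu,\lambda)\notin\mathcal S$ by Theorem \ref{large}(ii), and $F\ge0$ on $[0,j_{\nu,2}]$ by Lemma \ref{sturm}. In view of \eqref{j2}, each of the following cases gives a contradiction.
\begin{itemize}
\item If $\lambda\ge5/3$, then \eqref{neg} applies.
\item If $\lambda\le1\le\mu$, then $(\mu,\lambda)\ne(1,1)$ and $F_{1,1}(2\pi)=0$. By Lemma \ref{mix}, $F$ is negative somewhere in $(0,2\pi]$.
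\item If $\mu<1$, choose $\lambda'$ with $\max(\mu,\lambda)<\lambda'<k(\mu)<1$. By \eqref{inR} and Theorem \ref{small}, $F_{\mu,\lambda'}$ is negative somewhere in $(0,2\pi)$. By Lemma \ref{mix}, so is $F$.
\item If $\mu>1$ and $1<\lambda<5/3$, choose $\mu'\in(1,\mu]$ with $\lambda<k(\mu')\le5/3$, and then $\lambda'$ with $\max(\mu',\lambda)<\lambda'<k(\mu')$. As before, $F_{\mu',\lambda'}$ and hence $F$ are negative somewhere below $L(5/3)=7\pi/3<2\pi+1.35$.
\end{itemize}

(ii) The case $\mu=1$ is explicit, so let $\mu\ne1$ and let $x_0$ be any positive zero of $F$. Since $F\ge0$, it is a critical point, and so $x_0\ge\xi$. If $\lambda\ge5/3$, then $(\mu,\lambda)\in\mathcal S$ by \eqref{neg}, and Theorem \ref{large}(ii) gives $x_0=\xi$. If $\lambda<5/3$, then \eqref{inR}, Theorem \ref{small} and \eqref{j2} give $x_0<j_{\nu,2}$, and Lemma \ref{sturm} gives $x_0=\xi$. That lemma also gives $F''(\xi)>0$.
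\end{proof}

We next describe the function $k$. Let $\alpha=2^{-1/3}|a_1|=1.8557\ldots$, where $a_1$ is the first zero of the Airy function.

\begin{theorem}\label{props}
Kuttner's function $k$ has the following properties.
\begin{itemize}
\item[\rm(i)] It is real analytic on $(0,2)$.
\item[\rm(ii)] It satisfies $k(\mu)<1/(2-\mu)$ for $\mu\ne1$, and $k(\mu)>(\mu+2)/(5-2\mu)$ for $\mu\ge19/13$.
\item[\rm(iii)] With $\gamma=1-\log2$ and $T=\gamma^{-1}\log\frac1{2-\mu}$, we have
$$k(\mu)=T-\frac\alpha\gamma\,T^{1/3}+O(\log T)\qquad(\mu\to2).$$
\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) extends Theorem B to every $\mu$, and part (iii) replaces its order of growth by the true one.
\end{remark}

\begin{proof}
Part (ii) is \eqref{upper} together with Lemma \ref{lower}. For the other parts, let $\lambda=k(\mu)$.

(i) Define $G_\lambda(s)=x^{\mu\lambda+1}F(x)$, where $s=x^\mu$. By the beta integral,
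$$G_{\lambda+h}(s_0)=\frac{\Gamma(a+h)}{\Gamma(a)\Gamma(h)}\int_0^{s_0}(s_0-s)^{h-1}G_\lambda(s)\,ds\qquad(h>0).$$
Take $s_0=\xi^\mu$, divide by $h$ and let $h\to0$. The limit $\int_0^{s_0}G_\lambda(s)(s_0-s)^{-1}ds$ is positive, so $\partial_\lambda F(\xi)>0$.

The Jacobian of $(F,F')$ with respect to $(\lambda,x)$ at this point is $\partial_\lambda F(\xi)\,F''(\xi)>0$. Hence the system $F=F'=0$ has a local analytic solution $\lambda(\mu)$, $x(\mu)$. Since $F'(x)/x<0$ on $[0,\xi)$ and $F''(\xi)>0$, the point $x(\mu)$ remains the first critical point. Theorem \ref{main} then gives $\lambda(\mu)=k(\mu)$.

(iii) Assume $\lambda>3$ and put $j=j_{\nu+1,1}$. By \cite[\S10.21(viii)]{DLMF},
$$j=\lambda+\alpha\lambda^{1/3}+O(1),\qquad J_\nu(j)=J_{\nu+1}'(j)\sim-C_5\lambda^{-2/3}\quad(C_5>0).$$
Since $F\ge0$ and $|F-F_{2,\lambda}|\le\lambda(2-\mu)$, we have
$$\lambda(2-\mu)\ge-F_{2,\lambda}(j)=\frac{\sqrt\pi}2\,\Gamma(a)\left(\frac2j\right)^\nu|J_\nu(j)|=\lambda^{O(1)}\left(\frac{2\lambda}{ej}\right)^\lambda.$$

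For the reverse inequality, note that $A(\xi)\le|B_+(\xi)|$ and $\xi\ge j$. As $\lambda\omega\le\pi/2$, the imaginary part in \eqref{A} is at least $s^\mu\sin\omega$. Hence $A(x)\ge(2-\mu)x^{-3}$ for $x\ge1$.

To bound $B_+$, integrate $f(t)e^{ixt}$ from $1$ to $i$ along the unit circle and then up the imaginary axis. On the arc $t=e^{i\phi}$ we have $|f|\le(2\sin\phi)^\lambda$. At $t=is$ with $s\ge1$ we have $|f|\le(1+s^2)^\lambda\le(2e^{s-1})^\lambda$. For $x\ge j$, therefore,
$$|B_+(x)|\le\frac\pi2\left(\frac{2\lambda}{ex}\right)^\lambda+\frac{2^\lambda e^{-x}}{x-\lambda}\le3\left(\frac{2\lambda}{ex}\right)^\lambda.$$
It follows that $2-\mu\le3j^3(2\lambda/ej)^\lambda$. The two bounds give $\gamma T=\gamma\lambda+\alpha\lambda^{1/3}+O(\log\lambda)$, and inversion yields (iii).
\end{proof}

\section{Golubov's radial basis functions}

Following Golubov \cite{Go}, let $k_n(\mu)$ be the least $\lambda$ for which
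$$\varphi(\bx)=\left(1-\|\bx\|^\mu\right)_+^\lambda\qquad(\bx\in\R^n)$$
is positive definite. Determining $k_n$ is known as the Kuttner--Golubov problem (see \cite{Gn2,JMR}). Askey \cite{As} showed that $\lambda\ge(n+1)/2$ is sufficient when $\mu=1$. To our knowledge, $k_n(1)=(n+1)/2$ is the only exact value known so far.

The Mellin transforms used in Lemma \ref{mix} give an explicit formula on a whole interval. The comparison function is the square of a Bessel function, as in the work of Gasper \cite{Ga} and Cho and Yun \cite{CY}.

\begin{theorem}\label{radial}
Let $n\ge3$ and $0<\mu\le1$, or let $n=2$ and $1/2\le\mu\le1$. Then
$$k_n(\mu)=\mu+\frac{n-1}2,$$
and $\varphi$ has a strictly positive Fourier transform whenever $\lambda\ge k_n(\mu)$.
\end{theorem}

\begin{remark}
For $n\ge2$, the range $1<\mu<2$ is not settled here, nor is the range $\mu<1/2$ for $n=2$.
\end{remark}

\begin{proof}
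At frequencies of length $x$, the Fourier transform of $\varphi$ is a positive multiple of
$$\Phi(x)=\int_0^1f(t)\,\J_{n/2-1}(xt)\,t^{n-1}dt=\sum_{j=0}^\infty\frac{M(n+2j)}{j!\,(n/2)_j}\left(-\frac{x^2}4\right)^j.$$
Necessity follows from the standard asymptotics. After a smooth partition of unity, the origin contributes $O(x^{-n-\mu})$. The endpoint $t=1$ contributes $x^{-\lambda-(n+1)/2}\bigl(C_6\cos(x-\pi\lambda/2-\pi(n+1)/4)+o(1)\bigr)$ with $C_6\ne0$. So $\Phi$ changes sign if $\lambda<\mu+(n-1)/2$.

The proof of Lemma \ref{mix} applies to $\Phi$ as well. It therefore suffices to prove $\Phi>0$ for $\lambda=\mu+(n-1)/2$, in which case $a\ge2$. We have
$$\J_\lambda^2\left(\frac x2\right)={}_1F_2\left(\lambda+\frac12;\lambda+1,2\lambda+1;-\frac{x^2}4\right)$$
for every order in place of $\lambda$, and we use it with the order $\beta=(n+\mu-1)/2$. The quotient of the $j$th coefficients of $\Phi(x)$ and $\J_\beta^2(x/2)$ is a positive constant times $\Omega(n+2j)$, where
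$$\Omega(w)=M(w)\,\frac{\Gamma\left(\frac{w+\mu+1}2\right)\Gamma\left(\frac{w+2a-1}2\right)}{\Gamma\left(\frac w2\right)\Gamma\left(\frac{w+\mu}2\right)}.$$
By \eqref{M}, $-\Omega'/\Omega=\int_0^1q^{w-1}D(q)\,dq$ with
$$D(q)=\frac{1-q^{a\mu}}{1-q^\mu}-\frac{1-q^{2a-1}}{1-q^2}-\frac{q^\mu}{1+q}.$$
For $a=2$, this equals $(q^{\mu+1}-q^2)/(1+q)\ge0$. For $a\ge2$,
$$\frac{\partial D}{\partial a}=\log\frac1q\left[\frac{\mu q^{\mu/2}}{1-q^\mu}\,q^{(a-1/2)\mu}-\frac{2q}{1-q^2}\,q^{2a-2}\right]>0,$$
because $s/\sinh s$ decreases and $(a-\frac12)\mu<2a-2$. Since $n\ge2$, we have $(a,\mu)\ne(2,1)$, and so $D>0$ on $(0,1)$. As in Lemma \ref{mix}, $\Phi(x)$ is then a positive multiple of $\int\J_\beta^2(xt/2)\,t^n\,d\rho(t)>0$.
\end{proof}

\section{Appendix: A lower bound for Kuttner's function}

We prove Lemma \ref{lower}. Its hypotheses give
$$\epsilon=\frac{3\delta}{2\lambda+1}\in(0.46,1),\qquad\eta=\tfrac23\sigma,\qquad\epsilon^2=\left(1-\tfrac23\epsilon\right)\sigma,\qquad\lambda^2\epsilon^2\le\tfrac{16}3\sigma\le16,$$
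and $\zeta<1$. Also $\lambda\ge2$ exactly when $\epsilon\ge0.6$. Below, $S_b$ denotes a random variable with density $x^bs^{b-1}e^{-xs}/\Gamma(b)$.

\paragraph{Step 1. Choice of the point.} Concavity of $\log\cos$ gives $\Re(1+is)^\epsilon\ge1$. From this and the definition of $H$,
$$1\le|H(s)|^2\le1+\frac{s^2}3,\qquad|(\arg H)'|\le|H'|\le\frac\epsilon2.$$
Put $x_-=1.2\lambda+5.15$ and $x_+=\pi(\lambda+3)/2=L(\lambda)$. Then
$$\frac{\lambda\epsilon a}{2x_-}\le0.37\lambda-0.44\le x_+-x_-.$$
Indeed, the first inequality says that the concave function $6.398-1.224\lambda-3.309/\lambda-4.532/\lambda^2$ is nonnegative, and this holds at $\lambda=5/3$ and $\lambda=4$. By continuity, we may fix $x\in[x_-,x_+]$ with
$$x+\lambda\arg H(a/x)=x_+.$$

\paragraph{Step 2. The oscillating term.} Let $B_0=\mu^\lambda\Gamma(a)x^{-a}$. By \eqref{dec}, \eqref{B} and $\cos s\ge1-s^2/2$, we have $F(x)\le A(x)-B_0(1-\kappa)$, where
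\begin{align*}
\kappa&=\frac{\lambda^2\epsilon^2}8\,\E\left[\left(1+\frac{S_a^2}3\right)^2\left(S_a-\frac ax\right)^2\right]\\
&=\frac{\lambda^2\epsilon^2a}{8x^2}\left[1+\frac{2(a+1)(a+6)}{3x^2}+\frac{(a+1)(a+2)(a+3)(a+20)}{9x^4}\right].
\end{align*}
Here $x\ge1.2a+3.95$ and $8/3\le a\le5$, so $a/x^2\le0.05275$. The ratios $(a+i)/x$ for $i=1,2,3,6,20$ are at most $0.604$, $0.704$, $0.805$, $1.213$, $3.18$, respectively. The bracket is therefore at most $1.61$. Hence $\kappa\le0.0567\sigma\le0.171$, and
\begin{equation}\label{kap}
-\log(1-\kappa)\le1.1\kappa\le0.063\,\sigma.
\end{equation}

\paragraph{Step 3. The term $A$.} Put $z=S_{\mu+1}^\mu e^{i\omega}$, $y=\Re z$ and $\bar y=\E y$. By \eqref{A},
\begin{equation}\label{ratio}
\frac{A(x)}{B_0}=\frac{\cos(\pi\epsilon/2)}{\mu^\epsilon}\,\frac{\Gamma(\mu)}{\Gamma(\lambda)}\left(\frac x\mu\right)^\eta W,\qquad W=\E\,\frac{\Im(1+z)^\lambda}{\lambda\Im z}.
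\end{equation}
We have $\mu+1=(7\lambda-1)/(2\lambda+1)\le0.346\,x_-$, since the resulting quadratic $0.8304\lambda^2-3.021\lambda+2.7819$ has negative discriminant. Hence $(\mu+2)/x\le0.486$. By H\"older's inequality between the first two moments,
$$\bar y\le\frac{\mu+1}x\left(\frac{\mu+2}x\right)^\epsilon\sin\frac{\pi\epsilon}2\le0.346\,(0.486)^\epsilon\sin\frac{\pi\epsilon}2.$$

Suppose $\lambda\le2$. The third-order Taylor remainder of $(1+z)^\lambda$ is
$$3\binom\lambda3\int_0^1(1-s)^2z^3(1+sz)^{\lambda-3}ds.$$
The argument of the integrand lies in $[\lambda\omega,3\omega]\subset(0,\pi)$, so the remainder has nonpositive imaginary part. Thus $W\le1+\delta\bar y$. As $\bar y\le0.25\cdot1.44\,\epsilon$, we get $\log W\le0.36\,\sigma$.

Suppose $\lambda\ge2$. Then $\Re w^\delta\le(\Re w)^\delta$ for $0\le\arg w\le\omega$. Integrating along the segment from $1+y$ to $1+z$ gives
$$W\le\E(1+y)^\delta\le\left(\E(1+y)^3\right)^{\delta/3}.$$
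The moments $\E y^i$ are of the form $C^i\,\Gamma((i+1)\mu+1)/\Gamma(\mu+1)$. By the product formula for $\Gamma$, the quotients $\E y^{i+1}\,\E y^{i-1}/(\E y^i)^2$ increase with $\mu$. Comparison with $\mu=2$ gives
$$\E(1+y)^3\le1+3\bar y+\tfrac{15}2\bar y^2+\tfrac{35}3\bar y^3\le\exp\left(3\bar y+3\bar y^2\right).$$
Since $\bar y\le0.225\min(1,1.35\epsilon)$ here, we have $\log W\le\delta\bar y(1+\bar y)\le0.373\,\sigma$. So in both cases
\begin{equation}\label{W}
\log W\le0.373\,\sigma.
\end{equation}

\paragraph{Step 4. Conclusion.} The inequality $\Gamma'(s)/\Gamma(s)\ge\log(s-\frac12)$ and concavity of the logarithm give
$$\frac{\Gamma(\lambda)}{\Gamma(\mu)}\ge\left[\left(\mu-\tfrac12\right)\left(\lambda-\tfrac12\right)\right]^{\eta/2}.$$
Using $x\le x_+$ and \eqref{kap}--\eqref{W}, we arrive at
\begin{equation}\label{final}
\frac1\sigma\log\frac{A(x)}{B_0(1-\kappa)}\le0.436+\tfrac23\Lambda(\epsilon)-\left(1-\tfrac23\epsilon\right)K(\epsilon),
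\end{equation}
where
\begin{align*}
K(\epsilon)&=\frac{\log(1+\epsilon)}\epsilon-\frac{\log\cos(\pi\epsilon/2)}{\epsilon^2},\\
\Lambda(\epsilon)&=\log\frac{\pi(12-5\epsilon)}{(1+\epsilon)\sqrt{(1+2\epsilon)(3+4\epsilon)(3-2\epsilon)}}.
\end{align*}
The function $K$ is convex, because $-\log\cos$ has nonnegative Taylor coefficients. The function $\Lambda$ is convex, because $12-5\epsilon\ge4(3-2\epsilon)$.

On each interval in the table below, $K$ is bounded below by the listed line $K_0$, which is a rounded tangent line. The last two columns give bounds at the two endpoints.
\begin{center}
\begin{tabular}{c|c|c|c}
interval&$K_0(\epsilon)$&$(1-\frac23\epsilon)K_0\ge$&$\frac23\Lambda\le$\\ \hline
$[0.46,\,0.6]$&$2.197+0.45(\epsilon-\frac12)$&$1.510,\ 1.345$&$1.039,\ 0.894$\\
$[0.6,\,0.75]$&$2.325+1.19(\epsilon-\frac23)$&$1.347,\ 1.212$&$0.894,\ 0.760$\\
$[0.75,\,1]$&$2.569+2.74(\epsilon-\frac45)$&$1.215,\ 1.038$&$0.760,\ 0.584$
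\end{tabular}
\end{center}
The function $(1-\frac23\epsilon)K_0-\frac23\Lambda$ is concave and exceeds $0.45$ at the endpoints, hence on the whole interval. The right side of \eqref{final} is therefore negative, and $F(x)<0$. \qed

\end{document}
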